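\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Real}{Re}

\title{Limiting absorption in one-dimensional quasiperiodic media --\\
A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Helmholtz equation on the line, with locally perturbed
quasiperiodic coefficients. Amenoagbadji, Fliss and Joly established the
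limiting absorption principle at evanescent and at regular frequencies, by
means of a two-dimensional lifting and a Riccati system of operators. We give a
self-contained proof which stays on the line. We first observe that their
regularity assumption amounts to the convergence of some Cauchy data. Along the
sequence of absorptions given by that assumption, their result then follows
from the conservation of the flux and the formula for the Green function. One
scalar averaging estimate shows next that no subsequence is needed. It also
gives the principle at every frequency where the unperturbed homogeneous
equation has only almost periodic solutions, for continuous coefficients and
without any Diophantine condition.
\end{abstract}

\section{Presentation}

\subsection{The model problem}

Given $\omega\in\R$ and an absorption $\eps\ge0$, we consider
\begin{equation}\label{P}
-(\mu u')'-(\omega^2+\ii\eps)\,\rho\,u=f\quad\text{in }\R,
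\end{equation}
in the setting of \cite{AFJ}:
\begin{itemize}
\item $f\in L^2(\R)$ vanishes outside a bounded interval $I^0=(a^l,a^r)$;
\item $\mu$ and $\rho$ are measurable and lie between two positive constants.
On $I^l=(-\infty,a^l)$ and $I^r=(a^r,+\infty)$ they are equal to
$\mu_\theta(x)=\mu_p(x\theta)$ and $\rho_\theta(x)=\rho_p(x\theta)$, where
$\mu_p,\rho_p$ are positive, continuous and $\Z^2$-periodic on $\R^2$;
\item $\theta=(\theta_1,\theta_2)$ has $\theta_2>0$, the ratio
$\delta=\theta_1/\theta_2$ is irrational, and $a^l,a^r$ are integer multiples
of $L=1/\theta_2$.
\end{itemize}
We write $\cA$ for the self-adjoint operator $-\rho^{-1}(\mu u')'$ in
$L^2(\R,\rho\,dx)$, with domain $\{u:\ u,\mu u'\in H^1(\R)\}$, and $\cA_\theta$
for the same operator with coefficients $\mu_\theta,\rho_\theta$. By Weyl's
theorem on the essential spectrum,
$\sigma(\cA)\subset\sigma(\cA_\theta)\cup\sigma_d(\cA)$, where $\sigma_d$ is
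the discrete spectrum.

The homogeneous equation associated with \eqref{P} is called $(E_\eps)$. For
$s\in\R$, we call $(E_{s,\eps})$ the homogeneous equation on $\R$ whose
coefficients are
\[
\mu_s(x)=\mu_p(s+\theta_1x,\theta_2x),\qquad
\rho_s(x)=\rho_p(s+\theta_1x,\theta_2x).
\]
Thus $(E_{0,\eps})$ describes the unperturbed medium. These coefficients are
$1$-periodic in $s$, and
\begin{equation}\label{shift}
\mu_s(\cdot+L)=\mu_{s+\delta},\qquad \rho_s(\cdot+L)=\rho_{s+\delta}.
\end{equation}

\subsection{The limiting absorption principle and earlier work}

For $\eps>0$, equation \eqref{P} has a unique solution $u_\eps\in H^1(\R)$. The
limiting absorption principle asserts that $u_\eps$ converges in
$H^1_{\rm loc}(\R)$ as $\eps\downarrow0$, and the limit is called the physical
solution. For periodic media we refer to \cite{JLF,Hoang}. The quasiperiodic
case is the subject of \cite{AFJ}, which contains the only proof of the result
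below that we know of. That proof goes through degenerate cell problems in two
dimensions, four local Robin-to-Robin (RtR) operators, a Riccati system, the
spectra of several auxiliary operators, and a Fredholm and compactness
argument.

Our tools are classical. Decaying solutions and the Green function built from
them belong to the Weyl--Titchmarsh theory \cite[Chapter 9]{Teschl}; their
behaviour under translations of an almost periodic medium is exploited in
\cite{JM,TWXZ}. The closest precedent for our averaging step is due to
Eichinger, Luki\'c and Simanek \cite{ELS}. Using the theory of canonical
systems, they show that a Weyl function has a normal limit exactly when the
normalized Gram matrices of the solutions converge; see \cite{EKT} for a
high-energy analogue. The convergence in Proposition \ref{prop:average} is in
substance a special case of their theorem. We do not invoke it, and apply
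instead the Krylov--Bogoliubov averaging idea to a scalar Riccati equation.
Rescaled Riccati equations serve a related purpose at high energy in
\cite{BLY}.

\subsection{A brief recap of the notion of regular frequency}\label{sec:recap}

Fix an impedance $z>0$. With $\nu^l=1$ and $\nu^r=-1$, the Robin traces are
\[
R^j_\pm v=\pm\nu^j\mu v'-\ii zv,\qquad j\in\{l,r\},
\]
where $\mu$ stands for the coefficient of the equation that $v$ solves. We
abbreviate $R_\pm=R^r_\pm$. For $\eps>0$, Lemma \ref{lem:weyl} below allows us
to define
\begin{itemize}
\item the solution $u^j_\eps$ of $(E_\eps)$ which belongs to $H^1(I^j)$ and has
$R^j_+u^j_\eps(a^j)=1$, together with the RtR coefficient
$t^j_\eps=R^j_-u^j_\eps(a^j)$;
\item the solution $u_{s,\eps}$ of $(E_{s,\eps})$ which belongs to $H^1(\R_+)$
and has $R_+u_{s,\eps}(0)=1$.
\end{itemize}
The propagation and scattering operators of \cite{AFJ} act on $1$-periodic
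functions by
\begin{equation}\label{PS}
(\cP_\eps\varphi)(s+\delta)=\varphi(s)\,R_+u_{s,\eps}(L),\qquad
(\cS_\eps\varphi)(s+\delta)=\varphi(s)\,R_-u_{s,\eps}(L).
\end{equation}

\begin{defi}\label{def:regular}
The frequency $\omega$ is \emph{regular on the right} if, for $\eps$ in some
sequence tending to $0$, there are numbers $\lambda_\eps$ and continuous
$1$-periodic functions $\varphi_\eps$ with
$\cP_\eps\varphi_\eps=\lambda_\eps\varphi_\eps$, such that:
\begin{itemize}
\item[(R1)] $\lambda_\eps\to\lambda$, and $\varphi_\eps$,
$\cS_\eps\varphi_\eps$ converge uniformly to continuous functions $\varphi$,
$\psi$;
\item[(R2)] the flux density $Q_s=|R_+w_s(0)|^2-|R_-w_s(0)|^2$ is not
identically zero, where $w_s$ is the solution of $(E_{s,0})$ such that
\begin{equation}\label{ws}
R_+w_s(0)=\varphi(s),\qquad R_-w_s(L)=\psi(s+\delta).
\end{equation}
\end{itemize}
Regularity on the left is defined through the reflection $x\mapsto-x$, which
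changes $\delta$ into $-\delta$. A frequency is \emph{regular} if it is regular
on both sides.
\end{defi}

These are the two assumptions of \cite[Sections 5.4.1 and 5.4.2]{AFJ}, where
$w_s$ is written $\varphi(s)e^{r,0}_s+\psi(s+\delta)e^{r,1}_s$. In that paper
$(\lambda_\eps,\varphi_\eps)$ is a particular eigenpair, called fundamental,
and a smoothness and Diophantine condition is imposed to guarantee that it
exists (see Appendix \ref{app}). We allow any eigenpair, so that Definition
\ref{def:regular} covers all the regular frequencies of \cite{AFJ}.

The main result of \cite[Sections 5.3--5.5]{AFJ} reads as follows. Suppose that
$\omega^2\notin\sigma(\cA_\theta)\cup\sigma_d(\cA)$, or that
$\omega^2\in\sigma(\cA_\theta)$ and $\omega$ is regular. Then $u^j_\eps$ and
$t^j_\eps$ have limits $u^j$ and $t^j$. At a regular frequency these are
expressed through $(\lambda,\varphi,\psi)$ and carry a positive outgoing flux.
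The problem
\begin{equation}\label{Pint}
\left|\begin{array}{ll}
-(\mu (u^{\rm int})')'-\omega^2\rho\,u^{\rm int}=f&\text{in }I^0,\\[3pt]
R^j_-u^{\rm int}(a^j)=t^j\,R^j_+u^{\rm int}(a^j),&j\in\{l,r\},
\end{array}\right.
\end{equation}
is well posed in $H^1(I^0)$, and $u_\eps$ converges in $H^1_{\rm loc}(\R)$ to
the function
\begin{equation}\label{phys}
u=u^{\rm int}\ \text{ in }I^0,\qquad
u=\big(R^j_+u^{\rm int}(a^j)\big)\,u^j\ \text{ in }I^j.
\end{equation}
At a regular frequency, the half-line limits are taken in \cite{AFJ} along the
sequence of (R1).

\subsection{Objective and outline}

Our objective is a short proof of all these statements, with every limit taken
as $\eps\downarrow0$ without extraction. Section \ref{sec:abs} expresses
$u_\eps$ in terms of $u^l_\eps$ and $u^r_\eps$. It then suffices to show that
these two functions have linearly independent limits. This is done in Section
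\ref{sec:lap}, which ends with the main result, Theorem \ref{thm:main}. No
result of \cite{AFJ} is used.

\paragraph{Notation and standard facts.}
\begin{enumerate}
\item Solutions of homogeneous equations are always continued to all of $\R$.
The \emph{Cauchy data} of $v$ at a point are the values of $(v,\mu v')$, or
equivalently of $(R^j_+v,R^j_-v)$.
\item Convergence of solutions means locally uniform convergence of
$(v,\mu v')$; it implies convergence in $H^1_{\rm loc}(\R)$. By Gronwall's
lemma, a solution depends continuously, in this sense, on $s$, on $\eps\geq0$
and on its Cauchy data at a fixed point.
\item A function is \emph{almost periodic} if it is a uniform limit on $\R$ of
finite sums $\sum c_ne^{\ii k_nx}$ with $k_n\in\R$. These functions are bounded
and form an algebra, stable under conjugation, which contains
$x\mapsto V(x\theta)$ for every continuous $\Z^2$-periodic $V$. For such a
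function $g$, the mean
$\langle g\rangle=\lim_{T\to\infty}T^{-1}\int_x^{x+T}g$ exists uniformly in
$x\in\R$ and does not depend on $x$. It is positive if $g\ge0$ and
$g\not\equiv0$. See \cite{Bohr}.
\end{enumerate}

\section{A Wronskian approach for the absorbing case}\label{sec:abs}

\subsection{Flux and decaying solutions}

For any of the homogeneous equations above, the Wronskian and the flux are
\[
[v,y]=\mu\,(v'y-vy'),\qquad
F(v)=\Imag(\mu v'\bar v)=\tfrac1{2\ii}[v,\bar v].
\]
The Wronskian of two solutions of the same equation is constant, and vanishes
exactly when they are linearly dependent. Direct computation gives
\begin{equation}\label{flux}
F(v)'=-\eps\rho|v|^2,\qquad |R^j_+v|^2-|R^j_-v|^2=-4z\nu^jF(v).
\end{equation}
In particular the flux is constant when $\eps=0$. This shows that the
$2\times2$ linear system \eqref{ws} does determine $w_s$: if
$R_+w(0)=R_-w(L)=0$, then $4zF(w)=-|R_-w(0)|^2=|R_+w(L)|^2$, so that the Cauchy
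data of $w$ at $0$ vanish.

\begin{lem}\label{lem:weyl}
The solutions of $(E_\eps)$, or of $(E_{s,\eps})$, which belong to $H^1(\R_+)$
form a space of dimension at most one. If $\eps>0$, the dimension is one, and a
nonzero element $v$ satisfies $F(v)>0$ and $R^r_+v\neq0$ on all of $\R$. The
same holds for $H^1(\R_-)$, with $F(v)<0$ and $R^l_+v\ne0$.
\end{lem}

\begin{proof}
The Wronskian of two such solutions is constant and integrable on $\R_+$, hence
zero. For $\eps>0$, the form
$b(v,y)=\int_0^\infty\big(\mu v'\bar y'-(\omega^2+\ii\eps)\rho v\bar y\big)$ is
coercive on $H^1(\R_+)$, because
\[
\Real b(v,v)-\frac{\omega^2+1}{\eps}\,\Imag b(v,v)
=\int_0^\infty\big(\mu|v'|^2+\rho|v|^2\big).
\]
The Lax--Milgram lemma, applied to $b(v,y)=\overline{y(0)}$, gives a nonzero
solution. Its flux is integrable on $\R_+$, so \eqref{flux} yields
$F(v)(x)=\eps\int_x^\infty\rho|v|^2>0$, and then $R^r_+v(x)\ne0$. The case of
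$\R_-$ follows by reflection.
\end{proof}

\subsection{Reconstruction formula}

\begin{lem}\label{lem:green}
Let $\eps\ge0$ and let $v^l,v^r$ be linearly independent solutions of
$(E_\eps)$. Then
\begin{equation}\label{green}
u(x)=\frac1{[v^l,v^r]}\Big(v^r(x)\int_{-\infty}^xv^lf
+v^l(x)\int_x^{+\infty}v^rf\Big)
\end{equation}
is the only solution of \eqref{P} which is a multiple of $v^l$ on $I^l$ and of
$v^r$ on $I^r$. For $\eps>0$, the choice $v^j=u^j_\eps$ is admissible and gives
$u=u_\eps$.
\end{lem}

\begin{proof}
Differentiating $u$ and then $\mu u'$ gives \eqref{P}. The first integral
vanishes on $I^l$ and the second on $I^r$. The difference of two such solutions
solves $(E_\eps)$, so it is a multiple of both $v^l$ and $v^r$ on $\R$, hence
zero. For $\eps>0$, the solutions $u^l_\eps$ and $u^r_\eps$ have fluxes of
opposite signs and are therefore independent. The resulting function $u$
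belongs to $H^1(\R)$, so $u=u_\eps$.
\end{proof}

\section{Limiting absorption principle}\label{sec:lap}

\subsection{Case of evanescent frequencies}

\begin{prop}\label{prop:gap}
If $\omega^2\notin\sigma(\cA)$, then $u^l_\eps$ and $u^r_\eps$ converge as
$\eps\downarrow0$ to linearly independent solutions $u^l$ and $u^r$ of $(E_0)$,
with $u^j\in H^1(I^j)$.
\end{prop}

\begin{proof}
For a solution $y$ of $(E_0)$ and $\eps\ge0$, set
$h_\eps=(\cA-\omega^2-\ii\eps)^{-1}(\mathbf 1_{I^0}\,y)$. If $h_0$ vanishes
outside $I^0$, two integrations by parts give
$\int_{I^0}\rho|y|^2=\int_{I^0}\rho\,\bar y\,(\cA-\omega^2)h_0=0$. The map
$y\mapsto(h_0|_{I^l},h_0|_{I^r})$ is thus injective. It sends a space of
dimension two into a product of two spaces of dimension at most one (Lemma
\ref{lem:weyl}), so we can choose $y$ such that both restrictions are nonzero.

On $I^j$, the flux of $h_0$ is constant and integrable, hence zero. By
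\eqref{flux}, its two Robin traces at $a^j$ have the same modulus, so neither
vanishes. By continuity of the resolvent, $h_\eps\to h_0$ in the graph norm of
$\cA$, so $h_\eps$ and $\mu h_\eps'$ converge in $H^1(\R)$. For small $\eps$ we
therefore have $u^j_\eps=h_\eps/R^j_+h_\eps(a^j)$ on $I^j$, and the Cauchy data
of $u^j_\eps$ at $a^j$ converge. The limit $u^j$ is a nonzero multiple of $h_0$
on $I^j$. If $u^l$ and $u^r$ were dependent, $\omega^2$ would be an eigenvalue
of $\cA$.
\end{proof}

\subsection{Case of propagative frequencies}

\subsubsection{The limit mode at a regular frequency}

The main observation is that \eqref{PS} provides both Robin traces at the same
point $x=L$. Assumption (R1) is thus a statement about Cauchy data.

\begin{prop}\label{prop:mode}
Let $\omega$ be regular on the right. Then $|\lambda|=1$, the flux density is a
constant $Q>0$, $|\varphi|^2\ge Q$, and
\begin{equation}\label{floquet}
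w_s(\cdot+L)=\lambda\,w_{s+\delta}.
\end{equation}
Along the sequence of {\rm(R1)}, $u_{s,\eps}\to w_s/\varphi(s)$ uniformly in
$s$. Finally, every solution of $(E_{0,0})$ is almost periodic.
\end{prop}

\begin{proof}
\textbf{Step 1: convergence.}
Set $w_{s,\eps}=\varphi_\eps(s)\,u_{s,\eps}$. By \eqref{PS},
\[
R_+w_{s,\eps}(L)=\lambda_\eps\varphi_\eps(s+\delta),\qquad
R_-w_{s,\eps}(L)=(\cS_\eps\varphi_\eps)(s+\delta).
\]
By (R1) these Cauchy data converge uniformly in $s$. Hence $w_{s,\eps}$
converges, uniformly in $s$, to a solution of $(E_{s,0})$ which is continuous
and $1$-periodic in $s$. This solution satisfies \eqref{ws}, so it is $w_s$. By
\eqref{shift}, both $w_{s,\eps}(\cdot+L)$ and $\lambda_\eps w_{s+\delta,\eps}$
are solutions of $(E_{s+\delta,\eps})$ in $H^1(\R_+)$. They have the same trace
$R_+$ at $0$, so they coincide, and \eqref{floquet} follows in the limit.

\smallskip\noindent
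\textbf{Step 2: flux.}
By \eqref{flux} and Lemma \ref{lem:weyl}, $Q_s=4zF(w_s)\ge0$. Taking fluxes in
\eqref{floquet} gives $Q_s=|\lambda|^2Q_{s+\delta}$. Since $Q_s$ is continuous
and not identically zero, integration over a period gives $|\lambda|=1$. Then
$Q_s$ has the periods $1$ and $\delta$, so it is a constant $Q>0$. By
definition $Q_s\le|\varphi(s)|^2$, and we may divide by $\varphi_\eps(s)$ in
Step 1 to obtain the limit of $u_{s,\eps}$.

\smallskip\noindent
\textbf{Step 3: almost periodicity.}
Write $\lambda=e^{\ii kL}$ with $k\in\R$, and define a continuous function $V$
on $\R^2$ by $V(s+\theta_1x,\theta_2x)=e^{-\ii kx}w_s(x)$. The right-hand side
is invariant under $s\mapsto s+1$ and, by \eqref{floquet}, under
$(s,x)\mapsto(s-\delta,x+L)$. So $V$ is $\Z^2$-periodic, and
$w_0(x)=e^{\ii kx}V(x\theta)$ is almost periodic. As $F(w_0)\ne0$, the
functions $w_0$ and $\bar w_0$ span the solutions of $(E_{0,0})$.
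\end{proof}

\begin{rmk}\label{rmk:seq}
Along the sequence of (R1), the work is already done. By \eqref{shift},
\begin{equation}\label{cut}
u^r_\eps(a^r+\cdot)=u_{s,\eps}\ \text{ on }\R_+,\qquad s=\theta_1a^r.
\end{equation}
So $u^r_\eps$ has a limit with positive flux. In the same way $u^l_\eps$ has a
limit with negative flux, and one can pass to the limit in \eqref{green}. The
uniformity in $s$ also gives the intermediate convergence results of
\cite[Sections 5.4.3 and 5.4.4]{AFJ}. Indeed $\cP_\eps$, $\cS_\eps$ and the
half-space RtR operator have the weights $R_\pm u_{s,\eps}(L)$ and
$R_-u_{s,\eps}(0)$, so they converge in operator norm on $L^2(\R/\Z)$, and the
half-space solutions $g(s)u_{s,\eps}(x)$, $g\in L^2(\R/\Z)$, converge in each
cell.
\end{rmk}

\subsubsection{Convergence of the whole family}

\begin{prop}\label{prop:average}
Suppose that every solution of $(E_{0,0})$ is almost periodic. Then one of
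them, $w$, satisfies
\begin{equation}\label{outgoing}
F(w)=\tfrac12,\qquad\langle\rho_\theta\,w^2\rangle=0.
\end{equation}
For any such $w$, the functions $u^r_\eps$ and $u^l_\eps$ converge as
$\eps\downarrow0$ to the solutions of $(E_0)$ given by
\[
u^r=w/R^r_+w(a^r)\ \text{ on }I^r,\qquad
u^l=\bar w/R^l_+\bar w(a^l)\ \text{ on }I^l.
\]
In particular $F(u^l)<0<F(u^r)$ on $\R$, so that $u^l$ and $u^r$ are linearly
independent.
\end{prop}

\begin{proof}
\textbf{Step 1: choice of $w$.}
The form $\langle\rho_\theta\,y_1y_2\rangle$ is an inner product on the plane
of real solutions. Take an orthonormal basis $y_1,y_2$ and set $w=y_1+\ii y_2$.
Then $\langle\rho_\theta w^2\rangle=0$ and $F(w)=[y_2,y_1]\ne0$. Conjugating if
necessary and rescaling, we obtain \eqref{outgoing}.

\smallskip\noindent
\textbf{Step 2: the reflection coefficient.}
Let $\eps>0$ and $v=u_{0,\eps}$. Since $[w,\bar w]=\ii$, we have at each point
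\[
(v,\mu_\theta v')=c_+\,(w,\mu_\theta w')+c_-\,(\bar w,\mu_\theta\bar w'),
\qquad c_+=-\ii[v,\bar w],\quad c_-=\ii[v,w].
\]
The equations for $v$ and $w$ give $c_+'=-\eps\rho_\theta v\bar w$ and
$c_-'=\eps\rho_\theta vw$. Moreover $|c_+|^2-|c_-|^2=2F(v)>0$ by Lemma
\ref{lem:weyl}. Therefore $\beta=c_-/c_+$ satisfies, on all of $\R$,
\begin{equation}\label{riccati}
|\beta|<1,\qquad\beta'=\eps\,G(x,\beta),\qquad\text{where }\
G(x,\gamma)=\rho_\theta(x)\big(w(x)+\gamma\,\bar w(x)\big)^2.
\end{equation}

\smallskip\noindent
\textbf{Step 3: averaging.}
Let $K=\sup\rho_\theta|w|^2$ and $M=\langle\rho_\theta|w|^2\rangle>0$. For
$|\gamma|\le1$, both $|G|$ and $|\partial_\gamma G|$ are at most $4K$. By
\eqref{outgoing}, the mean of $G(\cdot,\gamma)$ is $2M\gamma$. As $G$ is a
polynomial in $\gamma$ with almost periodic coefficients,
\[
\eta(T):=\sup_{x\in\R,\ |\gamma|\le1}
\Big|\frac1T\int_x^{x+T}G(t,\gamma)\,dt-2M\gamma\Big|\longrightarrow0
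\qquad(T\to\infty).
\]
Integrate \eqref{riccati} over $[x,x+T]$ and replace $G(t,\beta(t))$ by
$G(t,\beta(x))$. Since $|\beta(t)-\beta(x)|\le4K\eps(t-x)$, we obtain
\[
\big|\beta(x+T)-(1+2M\eps T)\,\beta(x)\big|
\le\eps T\big(\eta(T)+8K^2\eps T\big).
\]
Hence $(1+2M\eps T)\|\beta\|_\infty\le\|\beta\|_\infty
+\eps T(\eta(T)+8K^2\eps T)$, that is,
\[
2M\,\|\beta\|_\infty\le\eta(T)+8K^2\eps T.
\]
The choice $T=\eps^{-1/2}$ shows that $\|\beta\|_\infty\to0$ as
$\eps\downarrow0$.

\smallskip\noindent
\textbf{Step 4: conclusion.}
On $I^r$, $u^r_\eps$ is a multiple of $v$. Its Cauchy data at $a^r$ are thus
those of $w+\beta(a^r)\bar w$, normalized so that the trace $R^r_+$ equals $1$.
They converge, because $R^r_+w(a^r)\ne0$ by \eqref{flux}. The reflection
$x\mapsto-x$ reverses fluxes and preserves means, so the same argument applies
on the left with $\bar w$ in place of $w$. Finally, the fluxes of $u^l$ and
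$u^r$ are constant on $\R$, and have the signs of $F(\bar w)$ and $F(w)$.
\end{proof}

\subsection{The interior problem and the physical solution}

\begin{thm}\label{thm:main}
Suppose that one of the following conditions holds:
\begin{itemize}
\item[(a)] $\omega^2\notin\sigma(\cA_\theta)\cup\sigma_d(\cA)$;
\item[(b)] $\omega$ is a regular frequency or, more generally, every solution
of $(E_{0,0})$ is almost periodic.
\end{itemize}
Then, as $\eps\downarrow0$, $u^j_\eps\to u^j$ and $t^j_\eps\to t^j$ for
$j\in\{l,r\}$. Problem \eqref{Pint} is well posed in $H^1(I^0)$, and $u_\eps$
converges in $H^1_{\rm loc}(\R)$ to the function \eqref{phys}, which solves
\eqref{P} with $\eps=0$.

In case {\rm(b)}, the outgoing fluxes
$\Real[(1-t^j)\overline{(1+t^j)}]=1-|t^j|^2$ are positive. If $\omega$ is
regular, then for $s=\theta_1a^r$, $x\in[0,L]$ and every integer $n\ge0$,
\begin{equation}\label{formulas}
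u^r(a^r+nL+x)=\frac{\lambda^n\,w_{s+n\delta}(x)}{\varphi(s)},\qquad
t^r=\frac{R_-w_s(0)}{\varphi(s)}=\frac{\psi(s)}{\lambda\,\varphi(s)},
\end{equation}
and the reflected formulas hold on the left.
\end{thm}

\begin{proof}
By Proposition \ref{prop:gap} in case (a), and by Propositions \ref{prop:mode}
and \ref{prop:average} in case (b), $u^l_\eps$ and $u^r_\eps$ converge to
independent solutions $u^l$ and $u^r$ of $(E_0)$. Hence $R^j_+u^j(a^j)=1$,
$t^j_\eps\to t^j:=R^j_-u^j(a^j)$ and $[u^l_\eps,u^r_\eps]\to[u^l,u^r]\ne0$. As
$f$ has compact support, we can pass to the limit in \eqref{green} and in its
derivative. Thus $(u_\eps,\mu u_\eps')\to(u,\mu u')$ locally uniformly, where
$u$ is given by \eqref{green} with $v^j=u^j$.

The boundary condition in \eqref{Pint} says that $u^{\rm int}$ and
$(R^j_+u^{\rm int}(a^j))\,u^j$ have the same Cauchy data at $a^j$. So
\eqref{phys} is a bijection from the solutions of \eqref{Pint} onto the
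solutions of \eqref{P}, with $\eps=0$, which are multiples of $u^j$ on each
$I^j$. By Lemma \ref{lem:green}, $u|_{I^0}$ is the only solution of
\eqref{Pint}, and \eqref{green} gives $\|u\|_{H^1(I^0)}\le C\|f\|_{L^2}$.

In case (b), \eqref{flux} gives $1-|t^j|^2=-4z\nu^jF(u^j)>0$. If $\omega$ is
regular, we may compute $u^r$ along the sequence of (R1). Proposition
\ref{prop:mode} and \eqref{cut} give $u^r(a^r+\cdot)=w_s/\varphi(s)$ on $\R_+$,
and \eqref{formulas} follows from \eqref{floquet} and \eqref{ws}.
\end{proof}

\section{Conclusions and extensions}

The limiting absorption principle of \cite{AFJ} follows from the continuity of
the Cauchy problem, the sign of the flux and formula \eqref{green}, and the
averaging of \eqref{riccati} removes the subsequence. The argument has two
further consequences.
\begin{itemize}
\item Proposition \ref{prop:average} treats the two half-lines separately, and
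uses the quasiperiodic structure only through the almost periodicity of
$\rho_\theta$. It applies unchanged to almost periodic media, possibly
different on the two sides.
\item Condition \eqref{outgoing} selects the outgoing wave without reference to
the absorption. For a mode $w=e^{\ii kx}V(x\theta)$ with
$k\notin\pi(\theta_1\Z+\theta_2\Z)$, the mean of $\rho_\theta w^2$ is always
zero, as one sees by approximating $\rho_pV^2$ by trigonometric polynomials.
One then recovers the selection by the sign of the flux used in \cite{AFJ}.
\end{itemize}
We have not discussed the numerical method of \cite{AFJ}, for which the lifting
and the spectral analysis of the Riccati system keep their role, nor the
question raised there of describing the set of regular frequencies.

\appendix
\section{The fundamental eigenpair}\label{app}

This appendix is not used in the proof. It recalls, with the small-divisor
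argument of \cite[Section 3.1]{AFJ}, why the eigenpair considered in that paper
exists. Fix $\eps>0$ and assume, as is done there, that
$\mu_p,\rho_p\in C^m(\R^2)$ and that $|n\delta-n'|\ge c|n|^{1-\tau}$ for some
$c>0$ and $\tau<m$, and all integers $n\ne0$ and $n'$.

The form in Lemma \ref{lem:weyl} is of class $C^m$ in $s$. Hence so are
$u_{s,\eps}$ and, by the equation, $\mu_su_{s,\eps}'$, with values in
$H^1(\R_+)$. The continuous function $R_+u_{s,\eps}(x)$ on $(\R/\Z)\times[0,L]$
never vanishes and equals $1$ at $x=0$, so it has a continuous logarithm. Thus
$R_+u_{s,\eps}(L)=e^{g(s)}$ with $g\in C^m(\R/\Z)$. If $g_n$ are the Fourier
coefficients of $g$, the terms of the series
\[
h(s)=\sum_{n\ne0}\frac{g_n\,e^{2\ii\pi ns}}{e^{2\ii\pi n\delta}-1}
\]
are $O(|n|^{\tau-1-m})$. So $h$ is continuous and $h(s+\delta)-h(s)=g(s)-g_0$.
By \eqref{PS}, $\varphi_\eps=e^{h-h(0)}$ is an eigenfunction of $\cP_\eps$ for
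$\lambda_\eps=e^{g_0}$. It never vanishes, has winding number zero and equals
$1$ at $s=0$, which are the properties that define the fundamental
eigenfunction.

\end{document}
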